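# ROBUST SPECTRAL ESTIMATION UNDER INSERTIONS AND DELETIONS

Claude

*Autonomous unpublished manuscript*

This paper determines how accurately the spectral density of a Gaussian time series can be estimated when up to $\varepsilon n$ of its $n$ observations are deleted, and up to $\varepsilon n$ false ones are inserted, at unknown and arbitrary positions. For smoothness $\alpha$, the minimax rate is $n^{-\alpha/(2\alpha+1)}+\varepsilon^{2\alpha/(2\alpha+1)}+\varepsilon^{\alpha}$ in $L_2$ and $(\log n/n)^{\alpha/(2\alpha+1)}+\varepsilon^{\alpha/(\alpha+1)}$ in the uniform norm. For AR($p$) models the optimal bias is of order $\varepsilon\sqrt p$ until estimation breaks down, at $\varepsilon$ of order $1/p$. The lower bounds come from couplings that turn white noise into a correlated Gaussian process with very few edits.

*Key words and phrases.* Edit distance, minimax rates, outliers, spectral density, timing errors.

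**1. Introduction.** Two kinds of faulty records have been studied in spectral analysis. In the first, the sampling times are right and some values are wrong. Robust methods for this situation were developed by Kleiner, Martin and Thomson [12], Martin and Yohai [14], Hagemann [10] and Bhatia et al. [3], among others. A central concern there is to keep one outlier from spoiling many residuals or lagged products.

In the second, the values are right and the times are wrong. Moore and Thomson [16] and Thomson and Robinson [20] treat random jitter. Mudelsee et al. [17] and Rhines and Huybers [19] study the uncertain time scales of climate records. In a layer-counted ice core, for example, a missed layer is an unmarked deletion and a layer counted twice is an insertion.

Neither theory covers arbitrary errors of this last type. The first needs the good observations to keep their dates, whereas a single deletion displaces all later observations. The second needs a probability model for the timing errors. Without contamination the optimal rates are classical; see Bentkus [2] and Cai, Ren and Zhou [5]. To our knowledge, no optimal rate was known under insertions and deletions.

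We find these rates up to constant factors. The proposed estimates use the data only through sliding windows, so that the effect of an edit does not propagate beyond the windows containing it. Each edit still spoils $m$ windows of length $m$, and one might hope to avoid this loss by locating the edits and restoring the dates. The main work of the paper is to prove that the loss is unavoidable. We show that $O(\varepsilon n)$ edits can turn white noise into an exactly Gaussian autoregression with an autocorrelation of order $\sqrt\varepsilon$.

The plan is the following. Section 2 describes the contamination model and Section 3 defines the estimates. Section 4 gives the minimax rates, and Section 5 comments on computation. Section 6 presents the couplings and the maximum spurious correlation. Section 7 contains final remarks. All proofs are in the Appendix.

## 2. A contamination model with insertions and deletions.

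2.1. *Edit contamination.* We take $L_q$ norms on $[-\pi,\pi]$ with respect to $d\omega/2\pi$. The Fourier coefficients $\gamma_f(k)$ of a spectral density $f$ are its autocovariances, so standard white noise has $f=1$. Put $\Sigma_m(f)=(\gamma_f(s-t))_{s,t\le m}$ and $P_f^m=N(0,\Sigma_m(f))$.

Fix $M>1$, and let $\mathcal S$ be the set of even $f$ with $1/M\le f\le M$. For $f\in\mathcal S$ the eigenvalues of $\Sigma_m(f)$ lie in $[1/M,M]$.

For finite real sequences $x$ and $y$, let $d(x,y)$ be the larger of their lengths minus the length of a longest common subsequence. Thus $d(x,y)\le k$ means that $y$ results from $x$ by at most $k$ deletions and at most $k$ insertions. Our assumptions are:

P1. $x=(x_1,\dots,x_n)$ has distribution $P_f^n$, where $f\in\mathcal S$ and $n\ge2$.

P2. We observe a random sequence $y$ with $d(x,y)\le\varepsilon n$, where $0\le\varepsilon\le1$. Apart from this, $y$ may depend on $x$ in any way.

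Replacement outliers are a special case of P2. For $\mathcal F\subset\mathcal S$, the minimax risk is
$$R_q(\mathcal F)=\inf_{\widehat f}\ \sup_{f\in\mathcal F}\ \sup_{y}E\|\widehat f(y)-f\|_q ,$$
where the last supremum is over all mechanisms satisfying P2.

We consider two classes. Given $\alpha,L>0$, the class $\mathcal H_\alpha$ consists of those $f\in\mathcal S$ that, for every integer $K\ge1$, are within uniform distance $LK^{-\alpha}$ of a trigonometric polynomial of degree less than $K$. This is the usual description of a Hölder–Zygmund ball by approximation. The class $\mathcal A_p$ consists of the AR($p$) spectra in $\mathcal S$, that is, those for which $1/f$ is a trigonometric polynomial of degree at most $p$.

The letters $c,C$ denote positive constants that depend only on $M$, and on $\alpha,L$ when these are present. We write $u\asymp v$ if $cv\le u\le Cv$.

2.2. *Windows and the propagation of an edit.* Let $Q_y^m$ be the empirical distribution of the windows $(y_{t+1},\dots,y_{t+m})$ of $y$. One deletion or insertion changes the number of windows in a given set by at most $m$, an observation familiar from string matching (Ukkonen [22]).

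If $m\le n/2$, then $x$ has at least $n/2$ windows, and the numbers of windows of $x$ and $y$ differ by at most $\varepsilon n$. Hence, provided $y$ has length at least $m$,
$$\sup_{A}|Q_y^m(A)-Q_x^m(A)|\le4\varepsilon m+2\varepsilon\le6\varepsilon m.\tag{1}$$
An estimate based on $Q_y^m$ is set equal to 1 if $y$ is shorter than $m$.

## 3. Window estimates of the spectral density.

3.1. *Tournament estimates.* We adapt the estimates based on pairwise tests of Birgé [4] and of Chen, Gao and Ren [6]. Using the Frobenius norm, put
$$\theta_m(g,h)^2=\|\Sigma_m(g)-\Sigma_m(h)\|_F^2=\sum_{|k|<m}(m-|k|)\,(\gamma_g(k)-\gamma_h(k))^2.\tag{2}$$
Let $\mathcal G_m$ be a maximal subset of $\mathcal S$ whose elements are at $\theta_m$-distance at least $m/\sqrt n$ from one another. It is finite.

For distinct $g,h\in\mathcal G_m$, let $A_{gh}\subset R^m$ be the set where the density of $P_h^m$ is at least that of $P_g^m$. We say that $h$ *beats* $g$ if
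$$Q_y^m(A_{gh})\ge\tfrac12\{P_g^m(A_{gh})+P_h^m(A_{gh})\}.$$
In every pair, at least one element beats the other. The *index* of $g$ is the largest value of $\theta_m(g,h)$ over those $h$ that beat $g$, and is zero if there are none. The tournament estimate $\widehat f_m$ is an element of smallest index.

For the class $\mathcal A_p$, we use an element of $\mathcal A_p$ closest to $\widehat f_{2p}$ in the distance $\theta_{2p}$.

3.2. *Clipped tournament estimates.* Long windows may all be contaminated. For the class $\mathcal H_\alpha$ we therefore bound their contribution. Let $\Pi_0$ be the projection on lag zero, and let $\Pi_j$, $j\ge1$, be the projection on the lags $2^{j-1}\le|k|<2^j$. Every $f\in\mathcal H_\alpha$ satisfies $\|\Pi_jf\|_2\le\beta_j$, where $\beta_0=M$ and $\beta_j=L2^{-(j-1)\alpha}$.

*Step* 1. For each $j\geq0$ with $2^{j+1}\le n/2$, compute $h_j=\Pi_j\widehat f_{2^{j+1}}$.

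*Step* 2. Put
$$\widehat f=\sum_j h_j\min(1,\beta_j/\|h_j\|_2).\tag{3}$$

This estimate does not require knowledge of $\varepsilon$.

3.3. *Median estimates.* For the uniform norm we modify the median of segment periodograms used, for instance, by Allen et al. [1]. For $v\in R^m$ with $|v|\le1$, put $s^2(v)=v^{\top}\Sigma_m(f)v$. To obtain its estimate $\widehat s^2(v)$, take a median of $(v\cdot z)^2$ under $z\sim Q_y^m$, divide by the median of $\chi_1^2$, and truncate at $M$.

The Fejér mean of $f$ is
$$\sigma_mf(\omega)=s^2\big(m^{-1/2}(\cos t\omega)_{t\le m}\big)+s^2\big(m^{-1/2}(\sin t\omega)_{t\le m}\big).$$
Substituting $\widehat s^2$ gives an estimate $\widehat\sigma_m(\omega)$. Let
$$K=\big\lfloor\tfrac18\min\{(n/\log n)^{1/(2\alpha+1)},\ \varepsilon^{-1/(\alpha+1)}\}\big\rfloor .\tag{4}$$
The median estimate is a trigonometric polynomial of degree less than $2K$ that minimizes the maximum deviation from $2\widehat\sigma_{2K}-\widehat\sigma_K$ over $16K$ equally spaced frequencies. If $K=0$, it is the constant 1.

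**4. Minimax results.** The three theorems of this section hold under P1 and P2, uniformly in $n$, $\varepsilon$ and $p$. The first concerns the $L_2$ norm.

THEOREM 1. *For every $\alpha>0$,*
$$R_2(\mathcal H_\alpha)\asymp n^{-\alpha/(2\alpha+1)}+\varepsilon^{2\alpha/(2\alpha+1)}+\varepsilon^{\alpha},$$
*and the estimate* (3) *attains this rate.*

The second shows that in the uniform norm the effect of contamination has a different exponent.

THEOREM 2. *For every $\alpha>0$,*
$$R_\infty(\mathcal H_\alpha)\asymp(\log n/n)^{\alpha/(2\alpha+1)}+\varepsilon^{\alpha/(\alpha+1)},$$
*and the median estimate attains this rate.*

The third gives the dependence on the order of an autoregression.

THEOREM 3. *Let $p\ge1$.* (i) *If $\varepsilon p\le1/144$, then*
$$R_2(\mathcal A_p)\asymp\min(1,\sqrt{p/n})+\varepsilon\sqrt p .$$
(ii) *If $\varepsilon p\ge2$, then $R_2(\mathcal A_p)\asymp1$.*

REMARK 1. In Theorem 1 the term $\varepsilon^{2\alpha/(2\alpha+1)}$ dominates $\varepsilon^\alpha$ when $\alpha>1/2$, and the reverse holds when $\alpha<1/2$. The two terms come from different mechanisms, described in Section 6.

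REMARK 2. For large $n$, the risk in Theorem 3 is of order $p^{-1/2}$ at $\varepsilon=1/(144p)$ and of order one at $\varepsilon=2/p$. The breakdown is therefore abrupt.

REMARK 3. The contaminations used in the lower bounds only delete observations. Theorems 1–3 remain true if insertions are excluded from P2.

**5. Computation.** At each frequency, the linear forms of Section 3.3 can be updated from one window to the next in constant time. The median estimate thus needs $O(nK)$ arithmetic operations and one linear program with $O(K)$ variables and constraints.

The set $\mathcal G_m$ has at most $(1+2M\sqrt{n/m})^m$ elements. We use the tournament to establish what is attainable, and do not claim that it is practical for long windows.

**6. Robustness properties.** The limits of robustness are governed by
$$W_n(f,g)=\min E\,d(x,x'),$$
where the minimum is over all joint distributions with $x\sim P_f^n$ and $x'\sim P_g^n$. The quantity $\overline W(f,g)=\limsup_nW_n(f,g)/n$ is the analogue for real-valued series of the $\bar f$-distance of Feldman [9].

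The next theorem exhibits three pairs of spectra that are close in this sense. Its constant $C$ is absolute.

THEOREM 4. (a) *Let $0<a\le1/2$ and $g_K=|1-ae^{iK\omega}|^{-2}$, $K\geq1$. Then*
$$W_n(g_K,g_{K+1})\le n/(K+1),\qquad\|g_K-g_{K+1}\|_2\ge a .$$

(b) *Let $\ell=128^J$ with $J\ge0$, let $0<a\le1/(8\sqrt\ell)$, and put $g=|1-ae^{i\ell\omega}(1-e^{i\omega})|^{-2}$. Then*
$$W_n(1,g)\le C\lceil n/\ell\rceil\,a\sqrt\ell,\qquad\|g-1\|_2\ge a/2 .$$

(c) *Let $\ell=2^J$ with $J\ge1$, let $0<\delta\le1/6$, and put $\psi(u)=\max(0,1-|u-2|)$ and*
$$g=\Big|1+\frac\delta\ell\sum_k(-1)^k\psi(k/\ell)e^{ik\omega}\Big|^2 .$$
*Then*
$$W_n(1,g)\le C\lceil n/\ell\rceil(\delta+J\delta^2),\qquad\|g-1\|_\infty\ge2\delta .$$

Part (a) is a drift of the clock. The informal reason for (b) is that rotating a block of length $\ell$ by one position costs one deletion and one insertion, but changes the sum of its $\ell$ lagged products by about $\sqrt\ell$. The difficulty is to reproduce the whole Gaussian distribution, and not just these sums.

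Part (b) is sharp, as the last theorem shows.

THEOREM 5. *Every $g\in\mathcal S$ satisfies $\|g-1\|_2^2\le C\,\overline W(1,g)$. Moreover, for $p\ge1$ and $0<\varepsilon\le1$,*
$$\sup\{\|g-1\|_2:\ g\in\mathcal A_p,\ \overline W(1,g)\le\varepsilon\}\asymp\min(\varepsilon\sqrt p,\sqrt\varepsilon).$$

REMARK 4. Replacing a fraction $\varepsilon$ of a long series changes the distribution of the pairs $(x_t,x_{t+k})$ by at most $2\varepsilon$ in total variation. It cannot turn white noise into a Gaussian process with an autocorrelation larger than $C\varepsilon$. In Theorem 4(b), however, $\gamma_g(\ell+1)=-a+O(a^2)$, and we may take $\ell\asymp1/\varepsilon$ and $a\asymp\sqrt\varepsilon$.

**7. Concluding remarks.** We have obtained the minimax rates for smooth and autoregressive spectra under insertions and deletions. Window estimates attain them, so no procedure that first restores the time axis can improve their order.

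Our results assume a Gaussian series whose spectrum is bounded away from zero and infinity. We have not located the breakdown inside the interval $1/144<\varepsilon p<2$. We also leave open whether the rate of Theorem 1 can be attained in polynomial time for every $\alpha$.

## APPENDIX

We write $|v|$ and $|v|_1$ for the Euclidean and $\ell_1$ norms of a vector. Lemmas 1–3 supply the upper bounds.

LEMMA 1. *Let $P=N(0,\Sigma)$ and $P'=N(0,\Sigma')$, where both matrices have eigenvalues in $[1/M,M]$, and put $\theta=\|\Sigma-\Sigma'\|_F$. Then:*

(i) $c\min(1,\theta)\le\mathrm{TV}(P,P')\le C\theta$.

(ii) $1-\mathrm{TV}(P,P')\le e^{-c\theta^2}$.

(iii) $P(A)\le e^{C\theta^2}P'(A)^{c}$ *for every Borel set* $A$.

(iv) $\mathrm{KL}(P,P')\le C\theta^2$.

PROOF. The eigenvalues $\lambda_i$ of $\Sigma'^{-1}\Sigma$ lie in $[M^{-2},M^2]$, and $\sum(\lambda_i-1)^2\asymp\theta^2$. Theorem 1.1 of Devroye, Mehrabian and Reddad [8] states that the ratio of $\mathrm{TV}(P,P')$ to $\min\{1,(\sum(\lambda_i-1)^2)^{1/2}\}$ lies in $[1/100,3/2]$. This gives (i).

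Next, $1-\mathrm{TV}$ is at most the Hellinger affinity $\prod(2\sqrt{\lambda_i}/(1+\lambda_i))^{1/2}$, and $\mathrm{KL}=\frac12\sum(\lambda_i-1-\log\lambda_i)$. These formulas give (ii) and (iv).

Finally, for $s=1+1/(2M^2)$,
$$\int(dP/dP')^s\,dP'=\prod_i\{\lambda_i^{s-1}(s-(s-1)\lambda_i)\}^{-1/2}\le e^{C\theta^2},$$
because the logarithm of each factor is smooth on $[M^{-2},M^2]$ and vanishes, together with its derivative, at 1. Hölder's inequality gives (iii). $\square$

Let $\mathrm{kl}(u,u_0)$ be the Kullback–Leibler divergence between Bernoulli distributions. Recall that it is at least $2(u-u_0)^2$, and at least $u\log(1/u_0)-\log2$.

LEMMA 2. *Assume* P1 *and $m\le n/2$. If $u\ge u_0=P_f^m(A)$, then*
$$P(Q_x^m(A)\ge u)\le\exp\{-c(n/m)\,\mathrm{kl}(u,u_0)\}.$$

PROOF. We use Theorem 1(i) of Chen, Dafnis and Paouris [7]. It states that if the covariance of centered, jointly Gaussian vectors $\xi_1,\dots,\xi_N$ is at most $\kappa$ times its block diagonal, then
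$$E\prod_i h_i(\xi_i)\le\prod_i(Eh_i(\xi_i)^\kappa)^{1/\kappa}$$
for nonnegative measurable $h_i$. Disjoint windows of $x$ satisfy the hypothesis with $\kappa=M^2$.

Put $N=\lfloor(n-m+1)/m\rfloor\ge n/(4m)$. Grouping windows by their starting point modulo $m$ shows that $Q_x^m(A)$ is a convex combination of averages over $N$ disjoint windows. By convexity,
$$E\exp\{\lambda NQ_x^m(A)\}\le(1-u_0+u_0e^{\kappa\lambda})^{N/\kappa}.$$
Apply Markov's inequality and optimize over $\lambda\geq0$. $\square$

LEMMA 3. *Assume* P1, P2, *$m\le n/2$ and $\varepsilon m\le1/72$. Then*
$$E\,\theta_m(\widehat f_m,f)\le Cm(n^{-1/2}+\varepsilon).$$

PROOF. Put $\theta_0=m/\sqrt n$ and take $g\in\mathcal G_m$ with $\theta_m(f,g)\le\theta_0$. Let $h\in\mathcal G_m$ satisfy $\theta=\theta_m(g,h)\ge C_1(\theta_0+\varepsilon m)$, where $C_1$ is large. We claim that
$$P(h\text{ beats }g)\le\exp(-cn\theta^2/m).\tag{5}$$
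Write $A=A_{gh}$ and $\tau=P_h^m(A)-P_g^m(A)=\mathrm{TV}(P_g^m,P_h^m)$. By (1), if $h$ beats $g$, then
$$Q_x^m(A)\ge u=P_g^m(A)+\tau/2-6\varepsilon m.$$

By Lemma 1(ii), $P_g^m(A)\le1-\tau\le e^{-c\theta^2}$. Lemma 1(iii) then gives $P_f^m(A)\le e^{-c'\theta^2}$, where $c'$ does not depend on $C_1$ once $C_1$ is large. Hence there is a constant $\Theta\geq1$ such that $\theta\ge\Theta$ implies $\tau\ge2/3$, $u\ge1/4$ and $\mathrm{kl}(1/4,P_f^m(A))\ge c\theta^2$.

If $\theta<\Theta$, Lemma 1(i) gives $\tau\ge c\theta/\Theta$. After increasing $C_1$, we obtain
$$u-P_f^m(A)\ge\tau/2-6\varepsilon m-C\theta_0\ge\tau/4 .$$
In both cases Lemma 2 proves (5).

The matrices $\Sigma_m(h)$ lie in a space of dimension $m$. Therefore at most $(2j+3)^m$ elements of $\mathcal G_m$ are within distance $(j+1)\theta_0$ of $g$. For $t\ge C_1(\theta_0+\varepsilon m)$ and $C_1$ large,
$$P(\text{index of }g\ge t)\le\sum_{j\ge\lfloor t/\theta_0\rfloor}(2j+3)^me^{-cmj^2}\le Ce^{-ct^2/\theta_0^2}.$$
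If the index of $g$ is less than $t$, so is that of $\widehat f_m$. Either these two elements coincide or one beats the other, and so $\theta_m(\widehat f_m,g)<t$. Integration over $t$ completes the proof. $\square$

The next three lemmas lead to Theorem 4. Call a measurable $F:R^\ell\to R$ *admissible* if $|F(z)-F(z')|\le d(z,z')$ for all $z,z'$. Such a function is bounded. With $Z\sim N(0,I_\ell)$, put
$$\widetilde F(\mu)=EF(Z+\mu),\qquad w(\mu)=\sup_{F\text{ admissible}}|\widetilde F(\mu)-\widetilde F(0)|.$$

We bound $w$ by averaging over cyclic shifts. Shifts were used to derive inequalities for the edit distance by Khot and Naor [11] and by Krauthgamer and Rabani [13]. Our argument is also related to the bounds for transport costs by negative Sobolev norms; see Peyre [18].

For functions on $R^\ell$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(N(0,I_\ell))$. Put $\Lambda_\mu(z)=\exp(\mu\cdot z-|\mu|^2/2)$. For a permutation matrix $T$, define the unitary operator $U_TF(z)=F(Tz)$. Then
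$$\widetilde F(T\mu)=\langle U_TF,\Lambda_\mu\rangle,\qquad\langle\Lambda_\mu,\Lambda_{\mu'}\rangle=e^{\mu\cdot\mu'}.\tag{6}$$

LEMMA 4. *Let $F$ be admissible. Then:*

(i) $|\widetilde F(\mu)-\widetilde F(\mu')|\le|\mu-\mu'|_1$.

(ii) $\operatorname{var}F(Z)\le\ell$.

(iii) *If $T$ shifts $N$ disjoint intervals of coordinates cyclically, by independent, symmetrically distributed amounts of absolute value at most $r$, then $\|F-EU_TF\|\le r\sqrt N$.*

PROOF. Changing one coordinate changes $F$ by at most one. Part (i) follows by coupling the coordinates separately, and part (ii) follows from the Efron–Stein inequality.

For (iii), let $T_i$ be the shift of the $i$th interval. The operators $A_i=EU_{T_i}$ are commuting self-adjoint contractions, and $A=EU_T$ is their product. For two such operators, $(I-A_1)(I-A_2)\ge0$, so that $I-A_1A_2\le(I-A_1)+(I-A_2)$. By induction, and since $0\le I-A\le2I$,
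$$\|F-AF\|^2\le2\langle F,(I-A)F\rangle\le2\sum_i\langle F,(I-A_i)F\rangle=\sum_iE\|F-U_{T_i}F\|^2.$$
Each term is at most $r^2$, because $d(z,T_iz)\le r$. $\square$

Let $e_1,\dots,e_\ell$ be the coordinate vectors, with indices modulo $\ell$. Define $Se_t=e_{t+1}$ and $D=I-S$.

LEMMA 5. *Let $\ell=128^J$ and $\theta=a\sqrt\ell\le1/8$, with $a>0$. Let $b\sim N(0,\Sigma)$, where $\|\Sigma-I\|_{\rm op}\le\ell^{-1/2}$. Then $E\,w(aDb)\le C\theta$.*

PROOF. *Step* 1: *the linear part.* Fix $b$ and an admissible $F$, and put $\mu=aDb$. Let $v=E(F(Z)Z)$, and let $\Pi$ be the projection on the orthogonal complement of the affine functions. Then
$$\widetilde F(\mu)-\widetilde F(0)=v\cdot\mu+\langle F,\Pi\Lambda_\mu\rangle .$$
Since $E(F(SZ)Z)=S^{\top}v$, Bessel's inequality gives $|D^{\top}v|\le\|F-U_SF\|\le1$. Hence $|v\cdot\mu|\le a|b|$.

*Step* 2: *averaging.* For $j=1,\dots,J$, split the coordinates into $16^j$ equal intervals. Let $B_j$ shift each interval cyclically by an amount uniform on $\{-2^j,\dots,2^j\}$. Let $s_j$ be uniform on $\{-8^j,\dots,8^j\}$. All these choices are independent of each other and of $b$. Define
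$$T_j=S^{s_j}B_j,\qquad V_0=I,\qquad V_j=T_jV_{j-1},\qquad u_j=E_V\,\Pi\Lambda_{V_j\mu},$$
where $E_V$ averages over the shifts.

Applying Lemma 4(iii) to the two factors of $T_j$ gives $\|F-EU_{T_j}F\|\le2\cdot8^j$. The projection $\Pi$ commutes with every $U_T$. Thus (6) gives
$$\langle F,u_j-u_{j-1}\rangle=\langle EU_{T_j}F-F,u_{j-1}\rangle .$$
Also $|\langle F,u_J\rangle|\le\sqrt\ell\,\|u_J\|$ by Lemma 4(ii). Therefore
$$w(\mu)\le a|b|+2\sum_{j=1}^J8^j\|u_{j-1}\|+\sqrt\ell\,\|u_J\|.\tag{7}$$
We will prove that
$$E_b\|u_j\|\le C\theta^2\,128^{-j/2},\qquad0\le j\le J.\tag{8}$$
Since $8<\sqrt{128}$ and $E|b|\le\sqrt{2\ell}$, the lemma follows from (7) and (8).

*Step* 3: *reduction to a trace.* Let primes denote an independent copy of the shifts, and put $\Gamma=(V_jD)^{\top}V_j'D$. Then $\|\Gamma\|_{\rm op}\le4$ and $V_j\mu\cdot V_j'\mu=a^2b^{\top}\Gamma b$. We have
$$\langle\Pi\Lambda_\nu,\Pi\Lambda_{\nu'}\rangle=e^{\nu\cdot\nu'}-1-\nu\cdot\nu'\le(\nu\cdot\nu')^2e^{|\nu||\nu'|},$$
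and so
$$\|u_j\|^2\le e^{|\mu|^2}a^4E_V(b^{\top}\Gamma b)^2 .$$

Since $\Sigma\le2I$, we get $E_be^{|\mu|^2}\le(1-16a^2)^{-\ell/2}\le C$. Given $\Gamma$, the Gaussian quadratic form $b^{\top}\Gamma b$ has variance at most $C\ell$. Its mean is $\operatorname{tr}(\Gamma\Sigma)$, which differs from $\operatorname{tr}\Gamma$ by at most $4\sqrt\ell$. By the Cauchy–Schwarz inequality,
$$(E_b\|u_j\|)^2\le C\theta^4\{E_V(\operatorname{tr}\Gamma/\ell)^2+1/\ell\}.$$
It remains to show that
$$E_V(\operatorname{tr}\Gamma/\ell)^2\le C\,128^{-j}.\tag{9}$$
This is clear for $j=0$.

*Step* 4: *the trace.* Let $j\ge1$, $N=16^j$ and $r=2^j$. Condition on $V=V_{j-1}$ and $V'=V'_{j-1}$. For $k$ modulo $\ell$, put
$$\chi_k=\frac1\ell\sum_{t=1}^\ell(B_jVDe_t)\cdot(S^kB_j'V'De_t).$$
Then $\operatorname{tr}\Gamma/\ell=\chi_{s_j'-s_j}$. The difference $s_j'-s_j$ is independent of $\chi$, and takes each value modulo $\ell$ with probability at most $8^{-j}$. To prove (9) it is thus enough to show that $E|\chi|^2\le C/N$. We use the inequality
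$$\sum_k|z\cdot S^kz'|\le|z|_1|z'|_1.$$

Changing the shift of one interval in $B_j$ or $B_j'$ affects at most $2\ell/N$ values of $t$. It changes $\chi$ by at most $16/N$ in the $\ell_1$ norm, and hence in the Euclidean norm. The Efron–Stein inequality, summed over $k$, gives
$$E|\chi-E\chi|^2\le256/N.$$

To bound the mean, call $t$ *good for* $V$ if $Ve_t=e_s$ and $Ve_{t+1}=e_{s+1}$, with $s$ and $s+1$ in the same interval of level $j$. For such $t$, the average over the shifts telescopes, and
$$|(EB_j)VDe_t|_1\le2/(2r+1)\le1/r .$$
For every $t$ this norm is at most 2.

Powers of $S$ separate no pair of cyclic neighbors, and $B_i$ separates at most $2\cdot16^i$ such pairs. At most $N$ further pairs straddle a boundary of level $j$. Hence at most $2N$ indices fail to be good for $V$, and the same holds for $V'$. Since $B_j$ and $B'_j$ are independent,
$$|E\chi|\le|E\chi|_1\le r^{-2}+16N/\ell\le17r^{-2}=17/\sqrt N .$$
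This proves (9), and with it the lemma. $\square$

LEMMA 6. *Let $\ell=2^J$ with $J\ge1$, let $\mu_t=(-1)^t\xi_t$, and put*
$$\theta=\sqrt\ell\,\Big(|\xi_1|+\sum_{t<\ell}|\xi_{t+1}-\xi_t|\Big).$$
*Then $w(\mu)\le C(\theta+J\theta^2)e^{\theta^2/2}$.*

PROOF. Put $\mu^{(0)}=\mu$. For $j=1,\dots,J$, split the coordinates into $2^{j-1}$ equal intervals, which have even length. Obtain $\mu^{(j)}$ by multiplying $\mu^{(j-1)}$ by an independent uniform sign on each interval. Let $u_j=E\Lambda_{\mu^{(j)}}-1$.

We have $|\mu_t|\le\theta/\sqrt\ell$. For $j\ge1$, the inner product of two independent copies of $\mu^{(j)}$ has mean zero, variance at most $\theta^42^{1-j}$, and absolute value at most $\theta^2$. Hence (6) gives
$$\|u_0\|^2\le\theta^2e^{\theta^2},\qquad\|u_j\|^2\le\theta^42^{-j}e^{\theta^2}\quad(j\ge1).$$

Let $T_j$ shift each interval of level $j$ cyclically by $0$, $1$ or $-1$, independently and with probabilities $1/2$, $1/4$ and $1/4$. On each such interval, $\mu^{(j-1)}$ equals $\mu$ or $-\mu$. A nonzero shift therefore reverses its sign, up to an $\ell_1$ error of at most twice the variation of $\xi$ on the interval. Thus $T_j\mu^{(j-1)}$ and $\mu^{(j)}$ can be coupled within $\ell_1$ distance $2\theta/\sqrt\ell$.

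Let $F$ be admissible. The function $F-EU_{T_j}F$ has mean zero, so (6) and Lemma 4 give
$$|E\widetilde F(\mu^{(j)})-E\widetilde F(\mu^{(j-1)})|\le2\theta/\sqrt\ell+2^{(j-1)/2}\|u_{j-1}\|$$
and
$$|E\widetilde F(\mu^{(J)})-\widetilde F(0)|\le\sqrt\ell\,\|u_J\|.$$
Add these inequalities and use $J\le C\sqrt\ell$. $\square$

PROOF OF THEOREM 4. (a) A process with spectrum $g_{K+1}$ consists of $K+1$ independent, interlaced AR(1) series. Deleting the observations at multiples of $K+1$ leaves a process with spectrum $g_K$. The first $n$ terms of the two processes are at distance at most $n/(K+1)$. Their autocovariances at lag $K$ differ by $a/(1-a^2)$.

For (b) and (c) we proceed block by block, as in the couplings of Marton [15]. On $R^n$, the function $d$ is a lower semicontinuous metric. The Kantorovich–Rubinstein theorem (Villani [23], Theorems 1.3 and 1.14) therefore states that the minimum defining $W_n$ is attained, and that it equals the supremum of $EF(x)-EF(x')$ over admissible $F$. Removing the last entry of two sequences of equal length does not increase $d$. We may thus increase $n$ to a multiple of $\ell$.

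Let $x_t$ have spectrum $g$ and standard normal innovations $z_t$. In both (b) and (c), $x_t-z_t$ depends only on the innovations up to time $t-\ell$. Given the past, each block of length $\ell$ is therefore $N(\mu,I_\ell)$. The distribution of $\mu$ is the same for all blocks.

Compare the sequence made of the first $i$ blocks of $x$, followed by independent white noise, with the corresponding sequence for $i-1$. After we condition on the past and average over the future, an admissible $F$ is an admissible function of block $i$. The two expectations of $F$ thus differ by at most $Ew(\mu)$. Summing over $i$ gives
$$W_n(1,g)\le\lceil n/\ell\rceil\,E\,w(\mu).\tag{10}$$

(b) Here $x_t=z_t+a(x_{t-\ell}-x_{t-\ell-1})$. For the block $1,\dots,\ell$ we have $\mu_t=a(b_t-b_{t-1})$, where $b_t=x_{t-\ell}$. The covariance $\Sigma$ of $b=(b_1,\dots,b_\ell)$ satisfies
$$\|\Sigma-I\|_{\rm op}\le\|g-1\|_\infty\le8a\le\ell^{-1/2}.$$
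Moreover, $|\mu-aDb|_1=a|b_0-b_\ell|$. Lemmas 4(i) and 5 give $Ew(\mu)\le Ca\sqrt\ell$. Finally, $g\ge1/2$ and the Fourier coefficient of $1/g$ at lag $\ell+1$ equals $a$. Hence $\|g-1\|_2\ge\|1/g-1\|_2/2\ge a/2$.

(c) Here $\mu_t=(-1)^t\xi_t$, where
$$\xi_t=\frac\delta\ell\sum_s\psi\Big(\frac{t-s}\ell\Big)(-1)^sz_s .$$
We have $\operatorname{var}\xi_1\le\delta^2/\ell$ and $\operatorname{var}(\xi_{t+1}-\xi_t)=2\delta^2/\ell^3$. The variable $\theta$ of Lemma 6 is thus a sum of absolute values of centered normal variables whose standard deviations add up to at most $3\delta$.

By Jensen's inequality, $Eh(\theta)\le Eh(3\delta|z_1|)$ for every increasing convex $h$. Since $\delta\le1/6$, Lemma 6 gives $Ew(\mu)\le C(\delta+J\delta^2)$. Finally, $\sum_k\psi(k/\ell)=\ell$, so $g(\pi)=(1+\delta)^2$. $\square$

Two more lemmas are needed for the lower bounds.

LEMMA 7. (i) *If $f,g\in\mathcal F$, $\varepsilon>0$ and $W_n(f,g)\le\varepsilon n/2$, then $R_q(\mathcal F)\ge\|f-g\|_q/4$.*

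(ii) *Let $\phi$ be a polynomial in $e^{i\omega}$ of degree at most $K$, with real coefficients. If $\|\phi\|_\infty\le cK^{-\alpha}$ with $c$ small enough, then $|1+\phi|^2$ and $|1-\phi|^{-2}$ belong to $\mathcal H_\alpha$.*

PROOF. (i) Under an optimal coupling, $d(x,x')\le\varepsilon n$ with probability at least $1/2$. On this event, reduce both sequences to the same longest common subsequence. Otherwise leave them unchanged. This defines two mechanisms satisfying P2, and the two risks of any estimate add up to at least $\|f-g\|_q/2$.

(ii) Put $a=\|\phi\|_\infty\le1/2$. Both functions are within $Ca$ of 1, and the first has degree at most $K$. This settles the first case. For the second, given $N\ge1$, keep the first $j=\lceil N/K\rceil$ terms of the geometric series for $(1-\phi)^{-1}$. The squared modulus of this sum has degree less than $N$, and its uniform error is at most $Ca^j$. Now use $N^\alpha a^j\le aK^\alpha j^\alpha2^{1-j}\le CaK^\alpha$. $\square$

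The next lemma is classical. We include a proof that fits our classes.

LEMMA 8. *For every $\varepsilon\geq0$,*
$$R_2(\mathcal H_\alpha)\ge cn^{-\alpha/(2\alpha+1)},\qquad R_\infty(\mathcal H_\alpha)\ge c(\log n/n)^{\alpha/(2\alpha+1)},\qquad R_2(\mathcal A_p)\ge c\min(1,\sqrt{p/n}).$$

PROOF. Take $y=x$. By (2) and Lemma 1(iv), $\mathrm{KL}(P_f^n,P_g^n)\le Cn\|f-g\|_2^2$. We use Fano's inequality (Tsybakov [21], Chapter 2): if $N\ge3$ parameters are at mutual distance at least $\rho$ and have mutual divergence at most $(\log N)/8$, then the minimax risk is at least $c\rho$.

Put $\Phi(\omega)=\{\sin(K\omega/2)/(K\sin(\omega/2))\}^2$ and $\omega_j=2\pi j/K$. The $K$ translates $\Phi(\cdot-\omega_j)$ are nonnegative, have degree $K-1$ and add up to one. For $s_j\in\{0,1\}$, define
$$H_s=\sum_{1\le j<K/2}s_j\{\Phi(\cdot-\omega_j)+\Phi(\cdot+\omega_j)\}.$$
Then $0\le H_s\le1$ and $H_s(\omega_j)=s_j$. The Fourier coefficients of $\Phi$ are at least $1/(2K)$ for $|k|\le K/2$. The discrete Parseval identity therefore gives $\|H_s-H_{s'}\|_2^2\ge|s-s'|_1/(2K)$.

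For $K$ above a fixed constant, the Varshamov–Gilbert bound provides $e^{cK}\geq3$ vectors $s$ at mutual $\ell_1$ distance at least $cK$. For the first inequality, use $1+\delta H_s$ with $K=\lceil n^{1/(2\alpha+1)}\rceil$ and $\delta=cK^{-\alpha}$. For the third, use $1/(1+\delta H_s)$ with $K=p+1$ and $\delta=c\min(1,\sqrt{p/n})$.

For the second, use $1+cK^{-\alpha}H_s$ with $K=\lceil(n/\log n)^{1/(2\alpha+1)}\rceil$, and let $s$ run over the coordinate vectors. For these, $\|H_s\|_2^2\le2/K$.

If $K$ is below the fixed constant, each claimed rate is at most $C/\sqrt n$. It then suffices to compare the constant spectra $1$ and $1+c/\sqrt n$. $\square$

In the remaining lower bounds we may assume $\varepsilon>0$.

PROOF OF THEOREM 1. Put $\eta=n^{-1/2}+\varepsilon$ and $K=\min(\eta^{-2/(2\alpha+1)},1/\varepsilon,n)$. The clipping in (3) is the projection on a ball containing $\Pi_jf$, so it does not increase the error.

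If $2^{j+1}\le K/72$, then (2) and Lemma 3 bound the expected error at level $j$ by $C2^{j/2}\eta$. At every other level, including those omitted from (3), the error is at most $2\beta_j$. Thus
$$E\|\widehat f-f\|_2\le C(\eta\sqrt K+K^{-\alpha})\le CK^{-\alpha},$$
which is the upper bound.

The first term of the lower bound is given by Lemma 8. For the term $\varepsilon^\alpha$, apply Lemma 7 and Theorem 4(a) with $K=\lceil2/\varepsilon\rceil$ and $a=cK^{-\alpha}$.

The remaining term matters only if $\alpha>1/2$. Let $\ell$ be the smallest power of 128 that is at least $\varepsilon^{-2/(2\alpha+1)}$. If $\ell>n$, this term is at most $Cn^{-\alpha}$ and is covered by Lemma 8. Otherwise apply Theorem 4(b) with $a=c\ell^{-\alpha}$. For small $c$,
$$W_n(1,g)\le2Cc\,n\ell^{-\alpha-1/2}\le\varepsilon n/2 .$$
Lemma 7 gives $R_2(\mathcal H_\alpha)\ge a/8\ge c\varepsilon^{2\alpha/(2\alpha+1)}$. $\square$

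PROOF OF THEOREM 2. For the upper bound we may assume $K\ge1$ and $\varepsilon K\le c$, since otherwise the asserted rate is bounded below and the estimate is bounded. Let $m\in\{K,2K\}$; by (4), $m\le n/2$.

Let $v\ne0$, let $\kappa$ be the median of $\chi^2_1$, and let $0<t\le1/2$. Each of the sets
$$\{z:(v\cdot z)^2\ge(1+t)\kappa s^2(v)\},\qquad\{z:(v\cdot z)^2\le(1-t)\kappa s^2(v)\}$$
has $P_f^m$-probability at most $1/2-ct$. If $|\widehat s^2(v)-s^2(v)|>Mt$, one of them has $Q_y^m$-probability at least $1/2$. By (1) and Lemma 2,
$$P(|\widehat s^2(v)-s^2(v)|>Mt)\le2e^{-cnt^2/K}\qquad\text{for }t\ge C\varepsilon K.$$
The error never exceeds $M$, so this extends to $t>1/2$ after decreasing $c$. For $v=0$ there is no error.

Put $f_K=2\sigma_{2K}f-\sigma_Kf$. By a union bound, the maximum of $|2\widehat\sigma_{2K}-\widehat\sigma_K-f_K|$ over the grid has expectation at most $C(\varepsilon K+\sqrt{K\log(2K)/n})$. By Bernstein's inequality, a polynomial of degree less than $2K$ has uniform norm at most twice its maximum on the grid.

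The operator $2\sigma_{2K}-\sigma_K$ has uniform norm at most 3 and reproduces polynomials of degree at most $K$. Hence $\|f_K-f\|_\infty\le4LK^{-\alpha}$. The risk is therefore at most
$$C\big(\varepsilon K+\sqrt{K\log(2K)/n}+K^{-\alpha}\big),$$
and (4) gives the upper bound.

For the lower bound, let $\ell\geq2$ be the smallest power of two that is at least $\varepsilon^{-1/(\alpha+1)}$. If $\ell>n$, Lemma 8 suffices. Otherwise apply Theorem 4(c) with $\delta=c\ell^{-\alpha}$. The perturbing polynomial has degree less than $3\ell$ and uniform norm $\delta$, so $g\in\mathcal H_\alpha$. Since $J\delta\le C$, we have $W_n(1,g)\le Cn\delta/\ell\le\varepsilon n/2$ for small $c$. Lemmas 7 and 8 complete the proof. $\square$

PROOF OF THEOREM 3. Let $f,g\in\mathcal A_p$, and let $h$ be the projection of $f-g$ on the lags $|k|\le p$. Since $1/g-1/f$ has degree at most $p$,
$$M^{-2}\|f-g\|_2^2\le\int(f-g)\Big(\frac1g-\frac1f\Big)\frac{d\omega}{2\pi}\le M^2\|h\|_2\|f-g\|_2 .$$
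Together with (2), this gives
$$\|f-g\|_2\le M^4p^{-1/2}\theta_{2p}(f,g).\tag{11}$$
If $p\le n/4$, the upper bound in (i) follows from (11) and Lemma 3, because the projection on $\mathcal A_p$ at most doubles the $\theta_{2p}$-error. If $p>n/4$, and also in (ii), the constant estimate 1 suffices.

By Lemma 8, the lower bound in (i) needs only the term $\varepsilon\sqrt p$, and only for $p\le n$. If $p\ge2$, let $\ell$ be the largest power of 128 not exceeding $p-1$. Apply Theorem 4(b) with $a=c\varepsilon\sqrt\ell$, and then Lemma 7(i). If $p=1$, use the constant spectra $1$ and $1+c\varepsilon$. Coupling the coordinates separately gives $W_n\le\varepsilon n/2$, by Lemma 1(i).

For (ii), apply Theorem 4(a) and Lemma 7(i), with $K=p-1$ and a small constant $a$. $\square$

PROOF OF THEOREM 5. For the first assertion, let $g\ne1$ and $\overline W(1,g)<\eta$. It suffices to prove that $\|g-1\|_2^2\le C\eta$, and we may assume $\eta\le1/100$. For large $n$, there is a coupling of white noise $x$ with $x'\sim P_g^n$ such that $d(x,x')\le2\eta n$ with probability at least $1/2$.

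Cut $x'$ into $N\le200\eta n$ blocks of length $\lfloor1/(100\eta)\rfloor$, ignoring the remainder. On the event just described, fix a longest common subsequence. Call a block *intact* if all its entries are matched to consecutive entries of $x$. Every other block contains an unmatched entry of $x'$, or its image skips an unmatched entry of $x$. There are at most $4\eta n$ such blocks.

Hence, for large $n$, the union $A$ of the intact blocks has at least $0.9n$ elements. Moreover $x'_A=x_B$, where $B$ is the image of $A$.

The pair $(A,B)$ is determined by the set of intact blocks, together with the numbers of unmatched entries of $x$ and of $x'$ that precede each of them. These numbers form two nondecreasing sequences of length at most $N$, with values in $[0,2\eta n]$. Thus there are at most $2^{3N+4\eta n}\le e^{C\eta n}$ possible pairs.

For a fixed pair, $x_B$ is standard normal. For large $n$,
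$$\|\operatorname{cov}(x'_A)-I\|_F^2\ge0.3n\sum_{|k|\le n/2}(\gamma_g(k)-\gamma_1(k))^2\ge n\|g-1\|_2^2/4 .$$
By Lemma 1(ii), $P(x'_A=x_B)\le\exp(-cn\|g-1\|_2^2)$ under any coupling. Summing over the pairs gives
$$1/2\le\exp(C\eta n-cn\|g-1\|_2^2).$$
Letting $n\to\infty$ proves the first assertion.

This gives the upper bound $C\sqrt\varepsilon$ in the second assertion. The bound $C\varepsilon\sqrt p$ is then needed only when $\varepsilon p\le c$. Apply (1), with $d(x,x')/n$ in place of $\varepsilon$, to optimal couplings. Taking expectations and letting $n\to\infty$ gives $\mathrm{TV}(P_1^{2p},P_g^{2p})\le12\varepsilon p$. For small $c$, Lemma 1(i) yields $\theta_{2p}(1,g)\le C\varepsilon p$, and (11) gives $\|g-1\|_2\le C\varepsilon\sqrt p$.

For the lower bound with $p\ge2$, let $\ell$ be the largest power of 128 not exceeding $\min(p-1,1/\varepsilon)$, and apply Theorem 4(b) with $a=c\varepsilon\sqrt\ell$. For $p=1$, take $g=1+c\varepsilon$. $\square$
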